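\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pl}{\mathrm{pl}}

\begin{document}

\title{Chromatic polynomial evaluation spectra via marked paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyazaki, Pohoata and Zheng recently proved that, for each real $q\ne0,1,2$,
the chromatic polynomial takes exponentially many values at $q$ on planar
graphs with $n$ vertices. Their proof uses several constructions, depending on
the position of $q$, and gives three different lower bounds.

We give a short, self-contained proof that there are always at least
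$2^{(n-2)/2}$ values. This equals their bound for $q<0$ and improves the base of
the exponential for all other admissible $q$. The idea is to grow the graph from
a marked path of length two, rather than from a marked edge.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple. The \emph{chromatic polynomial}
$P_G$ of a graph $G$, which goes back to Birkhoff~\cite{Birkhoff} and
Whitney~\cite{Whitney}, is the polynomial whose value at a positive integer $q$
counts the ways to color the vertices of $G$ with $q$ colors so that the ends of
every edge get different colors. Being a polynomial, it can be evaluated at any
real number, and one can ask how many graphs a single evaluation tells apart.

\medskip
\noindent\textbf{The planar spectrum.}
For a real number $q$ and an integer $n\ge1$, put
\[
\mathsf{S}^{\pl}_n(q)\coloneqq
\{\,P_G(q): G\text{ is a planar graph on $n$ vertices}\,\}.
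\]
This set has at most $n+1$ elements when $q\in\{0,1,2\}$, since $P_G(0)=0$,
$P_G(1)\in\{0,1\}$ and $P_G(2)\in\{0,2,4,\dots,2^n\}$. Answering a question of
Treumann and Zaslow, Agol and Krushkal~\cite{AK} proved that planar
triangulations have exponentially many chromatic polynomials, by working at a
special point related to the golden ratio. Miyazaki, Pohoata and
Zheng~\cite[Theorem~1.1]{MPZ} then obtained exponential growth at every real
$q\notin\{0,1,2\}$, including the case $q=3$ conjectured by Agol. Their bounds
are
\begin{equation}\label{eq:MPZ}
|\mathsf{S}^{\pl}_n(q)|\ \ge\
\begin{cases}
2^{(n-2)/2}, & q<0,\\[2pt]
2^{n/8-o(n)}, & 0<q<2,\ q\ne1,\\[2pt]
\sqrt{F_{n-2}}, & q>2,
\end{cases}
\end{equation}
where $F_k$ is the $k$th Fibonacci number.

\medskip
\noindent\textbf{Our result.}
We show by a shorter argument that the largest of these three bounds holds
throughout.

\begin{theorem}\label{thm:main}
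Let $q\notin\{0,1,2\}$ be a real number. Then, for every $n\ge1$,
\[
|\mathsf{S}^{\pl}_n(q)|\ \ge\ 2^{(n-2)/2}.
\]
The same bound holds if only connected planar graphs are allowed.
\end{theorem}

Since $F_k\le 2^k$, Theorem~\ref{thm:main} contains all of~\eqref{eq:MPZ}. It
also implies \cite[Theorem~1.2]{MPZ}, which gives
$2^{(n-\lceil q\rceil-2)/2}$ values at non-integer $q>0$ when the graphs need not
be planar.

\medskip
\noindent\textbf{Related work and proof ideas.}
The general strategy comes from earlier work. To count the possible numbers of
spanning trees, Chan, Kontorovich and Pak~\cite{CKP} and Alon, Buci\'c and
Gishboliner~\cite{ABG} grow a graph by local operations at a marked edge $e$, and
keep track of the counts for the deletion $G-e$ and the contraction $G/e$. The
observation that $N$ distinct pairs of counts force $\sqrt N$ distinct values is
\cite[Lemma~2.1]{ABG}. For chromatic polynomials, free semigroups were used
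in~\cite{AK}. The paper~\cite{MPZ} combines these ideas in a ping--pong argument
for the ratio $P_{G/e}(q)/P_{G-e}(q)$: one finds two operations that send a set
of ratios to disjoint subsets of itself. With a marked edge, this is done there
in five separate cases, four of which use blocks of several operations. The
exponent $n/8$ in~\eqref{eq:MPZ} comes from a further analysis of four ranges of
$q$, whose details are left to the reader.

We keep the ratio, the ping--pong and the square root. What is new is that the
two distinguished vertices are the ends of a marked \emph{path} $abc$. The color
of $b$ differs from those of $a$ and $c$, so a new vertex can also interact with
$b$ without our having to track any further quantity. This gives three
one-vertex operations, one for each face created by inserting a vertex into the
triangle $abc$. For every admissible $q$, two of them map an interval onto the
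two sides of one of its points, and the choice of the pair depends only on the
sign of $q-2$. No blocks or estimates are needed, and no result from the papers
above is used in the proof.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:marked} introduces marked paths and the three operations.
Section~\ref{sec:pingpong} contains the ping--pong argument and the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} makes some final comments.

\section{Marked paths and their ratios}\label{sec:marked}

From now on, $q\notin\{0,1,2\}$ is a fixed real number, and $s_n$ is the number
of values of $P_G(q)$ on connected planar graphs $G$ with $n$ vertices. We write
$G+ac$ for $G$ with the edge $ac$ added, so that $G+ac=G$ if this edge is already
present.

\subsection{Attainable ratios and a square-root lemma}

\begin{definition}[Attainable ratios]\label{def:marked}
A \emph{marked graph} is a connected graph $G$ with a chosen path $abc$, such
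that $G+ac$ has a plane drawing in which the triangle $abc$ bounds a face. To it
we associate the numbers
\[
p\coloneqq P_G(q),\qquad t\coloneqq P_G(q)-P_{G+ac}(q).
\]
If $p\ne0$, its \emph{ratio} is $r\coloneqq t/p$. A real number is
\emph{$n$--attainable} if it is the ratio of a marked graph with at most $n$
vertices.
\end{definition}

When $q$ is a positive integer, $t$ counts the proper colorings of $G$ in which
the two ends of the marked path have the same color. The next lemma is a variant
of \cite[Lemma~2.1]{ABG}.

\begin{lemma}[From ratios to values]\label{lem:sqrt}
Let $n\ge3$. If one of the intervals $(-\infty,0)$ and $(0,1)$ contains $N$
distinct $n$--attainable numbers, then $s_n^2\ge 2N+2$.
\end{lemma}

\begin{proof}
Let $r$ be one of these numbers, attained by $G$, so that
$1-r=P_{G+ac}(q)/P_G(q)$. Attaching a leaf keeps a graph connected and planar,
and multiplies its value by $q-1\ne0$. After attaching $n-|V(G)|$ leaves to both
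$G$ and $G+ac$, we can therefore write $1-r=u/v$, where $u$ and $v$ are among the
$s_n$ values. The $N$ numbers $1-r$ lie either all in $(1,\infty)$ or all in
$(0,1)$. Hence $u\ne v$, and the unordered pair $\{u,v\}$ determines $r$. This
gives $\binom{s_n}{2}\ge N$.

A tree and a triangle with $n-3$ leaves attached have the distinct values
$q(q-1)^{n-1}$ and $q(q-1)^{n-2}(q-2)$. So $s_n\ge2$, and
$s_n^2=2\binom{s_n}{2}+s_n\ge2N+2$.
\end{proof}

\subsection{Three operations and their action on ratios}

\begin{definition}[Operations]\label{def:ops}
Given a graph with marked path $abc$, add a new vertex $w$ in one of the
following ways (see Figure~\ref{fig:ops}).
\begin{enumerate}
\item[(A)] Join $w$ to $a$ and $c$, and take $wab$ as the new marked path.
\item[(B)] Join $w$ to $a$ and $c$, and take $awc$ as the new marked path.
\item[(C)] Join $w$ to $a$ and $b$, and take $wbc$ as the new marked path.
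\end{enumerate}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \pos/\op in {0/A,4.5/B,9/C}{
  \coordinate (a\op) at (\pos-1,0);
  \coordinate (b\op) at (\pos,-0.8);
  \coordinate (c\op) at (\pos+1,0);
  \coordinate (w\op) at (\pos,0.8);
  \fill (a\op) circle (2.5pt) node[left=2pt] {$a$};
  \fill (b\op) circle (2.5pt) node[below=2pt] {$b$};
  \fill (c\op) circle (2.5pt) node[right=2pt] {$c$};
  \fill (w\op) circle (2.5pt) node[above=2pt] {$w$};
  \draw (w\op)--(a\op)--(b\op)--(c\op);
  \node at (\pos,-1.9) {(\op)};
}
\draw (wA)--(cA);
\draw[line width=2pt] (wA)--(aA)--(bA);
\draw[line width=2pt] (aB)--(wB)--(cB);
\draw[line width=2pt] (wC)--(bC)--(cC);
\end{tikzpicture}
\caption{The three operations, with the new marked path in bold. The rest of the
graph is not shown.}
\label{fig:ops}
\end{figure}

Operation (B) and its map $f_B$ below are those of~\cite{MPZ}. Operations (A) and
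(C) make use of the middle vertex $b$.

\begin{lemma}[Action on ratios]\label{lem:action}
If $r$ is $n$--attainable and $r+q-2\ne0$, then the three numbers
\[
f_A(r)\coloneqq\frac{1}{r+q-2},\qquad
f_B(r)\coloneqq\frac{(q-1)r}{r+q-2},\qquad
f_C(r)\coloneqq\frac{1-r}{q-2}
\]
are $(n+1)$--attainable.
\end{lemma}

\begin{proof}
Let $G$ be a marked graph on at most $n$ vertices with ratio $r=t/p$. We first
check that each operation produces a marked graph. Connectivity is clear. Draw
$G+ac$ with the triangle $abc$ bounding a face, place $w$ in that face, and join
it to $a$, $b$ and $c$. In the resulting plane graph $K$, each of the triangles
$wab$, $awc$ and $wbc$ bounds a face. For each operation, the new graph together
with the edge between the ends of its marked path is a subgraph of $K$ containing
the corresponding triangle, as required.

We claim that the operations replace the pair $(p,t)$ by
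\[
\text{(A)}\ \ \bigl((q-2)p+t,\ p\bigr),\qquad
\text{(B)}\ \ \bigl((q-2)p+t,\ (q-1)t\bigr),\qquad
\text{(C)}\ \ \bigl((q-2)p,\ p-t\bigr).
\]
These are polynomial identities in $q$, so it suffices to verify them for
integers $q\ge3$ by extending proper colorings of $G$ to $w$.

In (A) and (B), there are $q-1$ choices for $w$ if $a$ and $c$ have the same
color, and $q-2$ otherwise. This gives $(q-2)p+t$ colorings in all. In (A), the
color of $b$ is always available for $w$, so the new ends $w,b$ agree in $p$
colorings. In (B), the ends $a,c$ agree in $(q-1)t$ colorings. In (C), there are
always $q-2$ choices for $w$, because $a$ and $b$ are adjacent. The color of $c$
is one of them exactly when it differs from the color of $a$, so the new ends
$w,c$ agree in $p-t$ colorings. This proves the claim.

At our fixed $q$, the new first coordinate is $(r+q-2)p$ or $(q-2)p$, which is
nonzero. Dividing the second coordinate by it gives the three stated ratios.
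\end{proof}

\section{Ping--pong on an interval}\label{sec:pingpong}

Choose an open interval $I$, an endpoint $r_0$ of $I$, and a map $g$ as follows:
\[
(I,\,r_0,\,g)\coloneqq
\begin{cases}
\bigl((-\infty,0),\ 0,\ f_C\bigr), & q<2,\\[4pt]
\bigl((\tfrac1{q-1},1),\ \tfrac1{q-1},\ f_B\bigr), & q>2.
\end{cases}
\]
On $I\cup\{r_0\}$, the number $r+q-2$ is nonzero, with the same sign as $q-2$.
Thus Lemma~\ref{lem:action} applies there.

\begin{lemma}[Ping--pong]\label{lem:pingpong}
The maps $f_A$ and $g$ are injective on $I$, and $I$ is the disjoint union of
$f_A(I)$, $g(I)$ and the point $m\coloneqq f_A(r_0)$.
\end{lemma}

\begin{proof}
In both cases $f_A$ is strictly decreasing and $g$ is strictly increasing on
$I\cup\{r_0\}$, both maps are continuous there, and $g(r_0)=f_A(r_0)=m$. So we
only need their behavior at the other end of $I$.

If $q<2$, then $f_A(r)\to0$ and $f_C(r)\to-\infty$ as $r\to-\infty$. Hence
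$f_A(I)=(m,0)$ and $g(I)=(-\infty,m)$.

If $q>2$, then $f_A(1)=r_0$ and $f_B(1)=1$. Hence $f_A(I)=(r_0,m)$ and
$g(I)=(m,1)$.
\end{proof}

The theorem now follows by counting.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\le2$ the bound is at most $1$, so let $n\ge3$. The number $r_0$ is
$3$--attainable. Indeed, the triangle $abc$ has $(p,t)=(q(q-1)(q-2),\,0)$, and
the path $abc$ has $(p,t)=(q(q-1)^2,\,q(q-1))$. By Lemma~\ref{lem:action}, $m$ is
$4$--attainable, and hence $(n+1)$--attainable.

Let $R_n$ be the set of $n$--attainable numbers in $I$. By
Lemmas~\ref{lem:action} and~\ref{lem:pingpong}, the set $R_{n+1}$ contains the
disjoint sets $f_A(R_n)$, $g(R_n)$ and $\{m\}$, and so
\[
|R_{n+1}|\ \ge\ 2|R_n|+1.
\]
Starting from $|R_3|\ge0$, induction gives $|R_n|\ge2^{n-3}-1$. Since $I$ is
contained in $(-\infty,0)$ or in $(0,1)$, Lemma~\ref{lem:sqrt} yields
\[
|\mathsf{S}^{\pl}_n(q)|^2\ \ge\ s_n^2\ \ge\ 2(2^{n-3}-1)+2\ =\ 2^{n-2}.\qedhere
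\]
\end{proof}

\begin{remark}
For $q=3$ we have $I=(\frac12,1)$, $f_A(r)=1/(r+1)$ and $g(r)=2r/(r+1)$. The
construction gives the ratio $m=\frac23$ from the $4$--cycle, then
$\frac35,\frac45$ on five vertices, then $\frac59,\frac58,\frac34,\frac89$ on six
vertices, and so on.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

\noindent\textbf{The change of operation at $q=2$.}
No fixed pair of our three maps generates a free semigroup for all admissible
$q$. Indeed, $f_B(r)=r/(2r-1)$ is an involution at $q=3/2$, and $f_C(r)=1-r$ is
an involution at $q=3$. The map $f_C$ is the edge subdivision map of~\cite{MPZ}
with $q-1$ in place of $q$: the vertex $b$ removes one color from each of $a$,
$c$ and $w$. In~\cite[Section~3]{MPZ} such a shift is obtained by joining a new
vertex to the whole graph, which may destroy planarity. Here $b$ only has to be
adjacent to the vertices involved in the current step.

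\medskip
\noindent\textbf{The size of the spectrum.}
Every planar graph on $n\ge3$ vertices is a spanning subgraph of a
triangulation, which has $3n-6$ edges, and there are only exponentially many
triangulations up to isomorphism~\cite{Tutte}. Thus
$|\mathsf{S}^{\pl}_n(q)|\le K^n$ for an absolute constant $K$, and
Theorem~\ref{thm:main} has the right form, although we have no reason to expect
the base $\sqrt2$ to be optimal. Without planarity, it is conjectured
in~\cite{MPZ} that $P_G(-1)$ takes superexponentially many values. Jain~\cite{Jain}
has proved the analogous statement for the number of spanning trees. A
construction like ours, with boundedly many choices per vertex, cannot reach that
scale.

\end{document}
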